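\documentclass[aps,pra,amsmath,amssymb,twocolumn,floatfix]{revtex4}
\usepackage{bm}
\usepackage{braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Complete three-dimensional dark-state Raman cooling of $^{39}$K}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that continuous Raman coupling and optical pumping on the D$_1$ line can cool an entire three-dimensional ensemble of $^{39}$K atoms without a lower temperature limit. Seven dressed ground-state sublevels support a unique dark state, around which the scattering rate vanishes as the fourth power of the momentum for any pumping linewidth. In a rate model that includes photon recoil and unbounded momenta, we prove that all atoms collect in a peak whose temperature falls as $t^{-1/2}$. By comparison, sideband cooling in a lattice stops at a finite temperature, and conventional dark-state cooling in three dimensions collects a vanishing fraction of the atoms. The exponent $1/2$ is optimal for smooth time-independent rates in the standard renewal model.
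\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The temperature reached by laser cooling largely decides how quickly, and with how many atoms, a quantum gas can be prepared. Potassium is a demanding case because of its narrow excited-state hyperfine structure. For $^{39}$K, bright molasses reached about 25~$\mu$K \cite{Landini} and gray molasses 6~$\mu$K \cite{Salomon}. Gr\"obner \emph{et al.}\ \cite{Groebner} then adapted degenerate Raman sideband cooling (dRSC) \cite{Hamann,Vuletic,Kerman} to the D$_1$ line and obtained 1.8~$\mu$K with $1.4\times10^8$ atoms, and 1.3~$\mu$K with fewer. Since then, dRSC has cooled $^{40}$K to about 1~$\mu$K \cite{Zohar}. With Rb, lattice cooling has passed the recoil limit \cite{Huang}, and small trapped samples have been laser cooled to condensation \cite{Hu,Urvoy,Xu}.

Sideband cooling has a limit that no technical improvement removes. Atoms without coherence between lattice sites fill the Brillouin zone uniformly, and their release conserves quasimomentum \cite{Kastberg}. For the four-beam lattice of Refs.~\cite{Groebner,Zohar}, the zone is the rhombic dodecahedron $|p_i|+|p_j|\le\hbar k$, over which $p^2$ averages to $3\hbar^2k^2/8$. Hence $T\ge T_\mathrm{R}/8\approx0.10$~$\mu$K, where $T_\mathrm{R}=\hbar^2k^2/mk_\mathrm{B}\approx0.83$~$\mu$K.

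Velocity-selective coherent population trapping (VSCPT) \cite{Aspect,Olshanii,Lawall} is also continuous, and its dark state has a sharp momentum. Garreau proposed a related continuous Raman scheme \cite{Garreau}. Such dark resonances are quadratic: the scattering rate is $R\propto p^2$. The mean trapping time is proportional to $\int d^3p/R$, which converges, so in three dimensions the fraction of atoms in the narrowing peak tends to zero \cite{Bardou}. It is known that a law $R\propto p^4$ would collect all atoms, and that pulsed Raman cooling can imitate this law through the spectrum of its pulses \cite{Kasevich,Reichel,Bardou}. A spectral zero, however, is filled in by the linewidth of the pumped level if the pumping light stays on.

Here we construct a fourth-order dark resonance that arises from interference alone. Like dRSC, the scheme combines continuous Raman coupling of ground-state sublevels with continuous D$_1$ pumping, and it uses all eight ground states of $^{39}$K. The same fields supply friction through the mechanism of isotropic-light cooling \cite{Ketterle}. To our knowledge, this is the first time-independent scheme shown to cool a whole three-dimensional ensemble to zero temperature. The work is analytical. It lowers the theoretical limit of continuous laser cooling and does not report a measured temperature.

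\section{Dark-state Raman cooling}
\label{Scheme}

We set $\hbar=2m=k=1$, so that energies are in units of the recoil energy $E_\mathrm{R}=h\times8.6$~kHz. A bias field of several hundred gauss along $(1,1,1)$ separates all ground-state transition frequencies. One sublevel, $\ket{e}=\ket{F=2,m_F=0}$, is optically pumped. The other seven are
\begin{equation}
\begin{aligned}
\ket{0}&=\ket{1,-1},&&\\
\ket{+x}&=\ket{2,-1},&\quad \ket{-x}&=\ket{2,-2},\\
\ket{+y}&=\ket{2,1},& \ket{-y}&=\ket{2,2},\\
\ket{+z}&=\ket{1,0},& \ket{-z}&=\ket{1,1}.
\end{aligned}
\end{equation}
Plane-wave Raman fields of strength $g>0$ connect them in three arms $\ket{0}\leftrightarrow\ket{+j}\leftrightarrow\ket{-j}$, with $j=x,y,z$. All links have $|\Delta m_F|\le1$ except $\ket{0}\leftrightarrow\ket{+y}$, which is driven in second order through an off-resonant intermediate sublevel. In the rotating frame,
\begin{multline}
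H_0=\hat{\bm p}^2+\sum_s c_s\ket{s}\bra{s}\\
-g\sum_j\left(e^{ir_j/2}\ket{+j}\bra{0}+e^{ir_j}\ket{+j}\bra{-j}+\mathrm{H.c.}\right),
\label{H0}
\end{multline}
with detunings $c_0=3g$, $c_{+j}=2g-\frac14$, and $c_{-j}=g-\frac14$.

The states $\ket{s,\bm p+\bm k_s}$, with $\bm k_0=0$ and $\bm k_{\pm j}=\pm\bm e_j/2$, form a closed family. On it $H_0=p^2+h(\bm p)$, and the eigenvalue equation $hu=\varepsilon u$ reads
\begin{subequations}
\label{eig}
\begin{align}
\varepsilon u_0&=-g\textstyle\sum_j d_j,\label{eiga}\\
g u_{-j}&=(g+p_j-\varepsilon)u_{+j}+g d_j,\label{eigb}\\
g u_{+j}&=(g-p_j-\varepsilon)u_{-j},\label{eigc}
\end{align}
\end{subequations}
where $d_j=u_{+j}-u_0$. A dressed state $X=(\nu,\bm p)$ on branch $\nu=0,\dots,6$ has energy $\cE=p^2+\varepsilon_\nu(\bm p)$, with $-p\le\varepsilon_\nu\le p+6g$. By the Perron-Frobenius theorem, the lowest branch $\nu=0$ is nondegenerate and its eigenvector has strictly positive components. The matrix $h(0)/g$ is the Laplacian of a connected graph, so its kernel is spanned by the uniform superposition $\chi$, with $\chi_s=1/\sqrt7$.

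The atoms reach $\ket{e}$ through three $\Lambda$ transitions,
\begin{equation}
V=\sum_{j,l}a_{jl}(\bm r)e^{i\delta_l t}\ket{e}\left(e^{-ir_j/2}\bra{+j}-\bra{0}\right)+\mathrm{H.c.}
\label{V}
\end{equation}
Both legs of each $\Lambda$ share one envelope, as in matched-pulse transparency \cite{Harris}. A dressed state therefore couples only through the differences $d_j$. The $a_{jl}$ are independent static speckle patterns with mean square $w_l\Omega^2/4$, where $\sum_lw_l=1$. One detuning suffices, and the Hamiltonian is then time independent in a rotating frame. We allow finitely many and write $\bar\delta=\sum_lw_l\delta_l$.

Each term $(j,l)$ can be generated by three optical fields with their own carrier frequency. They are placed at the tune-out wavelength near 769~nm \cite{Holmgren}, where the scalar light shift vanishes. Two of them are conical, with identical random amplitudes and wave vectors
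\begin{equation}
\bm q_\pm(\phi)=\pm\tfrac14\bm e_j+k_\perp\bm e_\perp(\phi),\qquad k_\perp=\sqrt{15}/4 .
\end{equation}
Here $\bm e_\perp(\phi)$ runs over the unit circle normal to $\bm e_j$, and the polarization is $\bm t=\bm e_j\times\bm e_\perp$. The third field is diffuse, with amplitude proportional to $\bm e_j\times\bm n$ in direction $\bm n$. An atom in $\ket{0}$ absorbs from the cone $\bm q_+$, an atom in $\ket{+j}$ absorbs from $\bm q_-$, and both emit into the diffuse field.

The effective magnetic field that drives these transitions is proportional to $(\bm e_j\times\bm n)\times\bm t=-(\bm n\cdot\bm t)\bm e_j$. Its direction is fixed, so the two legs have the same envelope whatever their $\Delta m_F$. We choose each optical field real apart from the factor $e^{\pm ir_j/4}$ of the cones. It is then linearly polarized everywhere and causes no vector light shift.

The wave vectors $\bm G=\bm q_+-\bm n$ contained in $a_{jl}$ carry the weight $3(\bm n\cdot\bm t)^2d\phi\,d^2n/8\pi^2$. The map $(\phi,\bm n)\mapsto\bm G$ is two-to-one with Jacobian $k_\perp|\bm n\cdot\bm t|$. Using $\bm n\cdot\bm t=-\bm G\cdot\bm t$ and $2\bm G\cdot\bm q_+=G^2$, we obtain the normalized power spectrum
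\begin{equation}
\rho_j(\bm G)=\frac{1}{5\pi^2}\left[15(G^2-G_j^2)-(2G^2-G_j)^2\right]_+^{1/2}.
\label{rho}
\end{equation}
It is H\"older continuous with exponent $1/2$ and vanishes for $G>2$. The set where it is positive is connected, being the image of $\{\bm n\cdot\bm t>0\}$, and its closure contains the unit spheres around all $\bm q_+(\phi)$. Its projection on any direction thus contains $(-\frac34,\frac34)$. By compactness, the integral of $\rho_j$ over any plane within distance $0.6$ of the origin exceeds a positive numerical constant.

Two mutually incoherent, counterpropagating $\sigma^-$ beams on the D$_1$ line empty $\ket{e}$ and give it a linewidth $\gamma$. The atom scatters a geometrically distributed number $N$ of photons, with mean $\bar N>1$, and ends in one of the sublevels $s$ with fixed probabilities. In the Paschen-Back limit, $\bar N=3$ and $s=0$. Given the sequence of decays, the individual recoils are independent and symmetric, with mean square 2. Their sum $\bm\kappa$ has zero mean, mean square $2\bar N$, exponentially decaying tails, and support equal to all of $\mathbb R^3$.

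We describe the cooling by the usual golden-rule equations for the dressed-state populations, which apply when the excitation rates are small compared with $\gamma$ and $g$. A state $X$ is transferred to $\ket{e,\bm p+\bm G}$ through channel $(j,l)$ at the rate
\begin{gather}
\frac{\pi\Omega^2}{2}\,w_l\,|d_j|^2\,L(D)\,\rho_j(\bm G)\,d^3G,\label{rate}\\
D=|\bm p+\bm G|^2+\delta_l-\cE,\qquad L(D)=\frac{\gamma/2\pi}{D^2+\gamma^2/4}.\nonumber
\end{gather}
The total rate is denoted $R(X)$. Pumping then leaves the atom at once in $\ket{s,\bm p+\bm G+\bm\kappa}$, which is distributed over the dressed states according to the squared overlaps. This defines a Markov jump process. It retains the full Lorentzian wings and has no momentum cutoff.

\section{Results}
\label{Results}

We define
\begin{gather}
Q(\bm y)=\sum_j\left(y_j^2-\tfrac27y^2\right)^2,\qquad I=\int e^{-Q(\bm y)}d^3y,\\
W=\frac{\pi\Omega^2}{2}\sum_lw_l\int L(G^2+\delta_l)\rho_j(\bm G)\,d^3G .
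\end{gather}
By symmetry $W$ does not depend on $j$. The three brackets in $Q$ sum to $y^2/7$, so $Q\ge y^4/147$ and $I$ is finite.

\emph{Theorem.} There is a numerical constant $C_1$ with the following property. Suppose that
\begin{equation}
\bar\delta>14\bar N+3g+C_1\gamma ,
\label{cond}
\end{equation}
and that the initial momentum distribution has a density and a finite eighth moment. Then, as $t\to\infty$, the population of the lowest branch tends to 1 and $\langle p^2\rangle$ tends to 0. The scaled momentum $\bm y=\bm p/p_t$, with
\begin{equation}
p_t=g\left(\frac{7}{Wt}\right)^{1/4},
\label{pt}
\end{equation}
converges in distribution to the probability density
\begin{equation}
\Phi(\bm y)=\frac{1}{\sqrt2\,\pi I}\int_0^1\tau^{-1/4}e^{-(1-\tau)Q(\bm y)}\,d\tau .
\label{Phi}
\end{equation}

The internal state tends to $\chi$. Six short Raman pulses on the links of Eq.~(\ref{H0}) can rotate $\chi$ into $\ket{0}$, by moving amplitude from the end of each arm to the center. This leaves a spin-polarized sample with true momentum $\bm p$ and temperature scale $T_*=p_t^2T_\mathrm{R}\propto t^{-1/2}$. For a uniform gas, the phase-space density averaged over the peak grows as $t^{3/4}$.

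The form of Eq.~(\ref{Phi}) is the one expected from L\'evy statistics for a quartic rate and a finite mean return time \cite{Bardou}. What is new is that continuous fields can provide both. We establish them in turn and then derive the limit without assuming that successive momenta are independent. Below, $c$ and $C$ are positive constants that may depend on the model parameters unless they are called numerical.

We begin with the dark resonance. Let $B=\sum_j|d_j|^2$ for a normalized eigenvector. Eliminating $u_{-j}$ from Eqs.~(\ref{eigb}) and (\ref{eigc}) gives
\begin{equation}
(p_j^2+2g\varepsilon-\varepsilon^2)\,u_{+j}=g(g-p_j-\varepsilon)\,d_j .
\label{key}
\end{equation}
The opposite Doppler shifts of $\ket{+j}$ and $\ket{-j}$ have canceled on the left, leaving $p_j^2$. This cancellation is the origin of the fourth-order zero.

Equation~(\ref{eiga}) gives $|\varepsilon u_0|\le C\sqrt B$. Inserting $u_{+j}=u_0+d_j$ in Eq.~(\ref{key}) and summing over $j$, we find
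\begin{equation}
p^2|u_0|\le C(1+p)^2\sqrt B .
\end{equation}
Normalization and Eq.~(\ref{eigb}) give
\begin{equation}
1\le C(1+p)\left(|u_0|+\sqrt B\right).
\label{norm}
\end{equation}
Consequently, on every branch,
\begin{equation}
B\ge c\,p^4/(1+p)^6 .
\label{Blow}
\end{equation}
If $\bm p=0$ and $B=0$, then $u_0\ne0$ by Eq.~(\ref{norm}), so $\varepsilon=0$ and $u=\chi$. Thus $\chi$ at $\bm p=0$ is the only dark state. By compactness, $B$ is bounded away from zero on the upper branches in any bounded range of $\bm p$.

On the lowest branch the first-order energy shift vanishes, so $\varepsilon=O(p^2)$. Equation~(\ref{key}) then gives $d_j=u_0(p_j^2+2g\varepsilon)/g^2+O(p^3)$, and Eq.~(\ref{eiga}) gives $\varepsilon=-p^2/7g+O(p^3)$. Since $u_0^2\to1/7$,
\begin{equation}
B=\frac{Q(\bm p)}{7g^4}+O(p^5),\qquad R=\frac{W\,Q(\bm p)}{7g^4}+O(p^5).
\label{quartic}
\end{equation}

Next we show that fast atoms lose energy in every direction and on every branch. Fix a channel $(j,l)$. If $\bm G$ is drawn from $\rho_j$, the energy defect $D$ has the density
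\begin{equation}
f(D)=\frac S2\int\rho_j(S\bm n-\bm p)\,d^2n,\qquad S=\sqrt{\cE-\delta_l+D}.
\end{equation}
For large $p$ it is supported in $|D|\le6p$. There $S=p+O(1)$, the contributing solid angle is $O(p^{-2})$, and $dS/dD=1/2S$. The H\"older continuity of $\rho_j$ therefore implies, for sufficiently large $p$,
\begin{equation}
|f(D)-f(D')|\le Cp^{-3/2}|D-D'|^{1/2},
\label{holder}
\end{equation}
with a numerical $C$. Moreover, $2pf(0)$ differs by $o(1)$ from the integral of $\rho_j$ over the plane $\bm G\cdot\bm p/p=\varepsilon/2p$. This plane lies within $\frac12+o(1)$ of the origin and does not depend on $l$. Hence $pf(0)$ exceeds a positive numerical constant, and
\begin{equation}
Z_{jl}\equiv\int Lf\,dD=f(0)+O(p^{-3/2}).
\end{equation}
It follows that detuning $l$ is selected with probability $w_l+o(1)$. Since $L>0$, we also have $Z_{jl}\ge c/(1+p)$ for all $p$. With Eq.~(\ref{Blow}),
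\begin{equation}
R\le C\ \text{ everywhere},\qquad R\ge c(1+p)^{-3}\ \text{ for }p\ge1 .
\label{Rbounds}
\end{equation}

In a transition that actually occurs, $D$ has the density $Lf/Z_{jl}$. We use the evenness of $L$, the bound $D^2L\le\gamma/2\pi$, and Eq.~(\ref{holder}) to obtain
\begin{align}
|\E D|&\le\frac{\gamma}{2\pi Z_{jl}}\int_0^{6p}\frac{|f(D)-f(-D)|}{D}\,dD\le C_1\gamma,\\
\E D^2&\le\frac{\gamma}{2\pi Z_{jl}}=O(p).
\end{align}
The first line defines the numerical constant $C_1$.

The energy change in one cycle is
\begin{equation}
\Delta=(D-\delta_l)+\left[2(\bm p+\bm G)\cdot\bm\kappa+\kappa^2\right]+\zeta ,
\end{equation}
where $\zeta$ is the new dressed energy minus the kinetic energy after pumping. Given $s$, it has mean $c_s\le3g$ and variance at most $3g^2$, by Eq.~(\ref{H0}). Therefore
\begin{align}
\E\Delta&\le-\bar\delta+C_1\gamma+2\bar N+3g+o(1),\\
\E\Delta^2&\le[8\bar N+o(1)]\,p^2 .
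\end{align}
Higher moments obey $\E|\Delta|^n=O(p^n)$, because $|\Delta|\le CN(p+N)$. For $U=(2+\cE)^4$, the binomial expansion now gives a mean change per cycle of at most
\begin{equation}
4p^6\left[-\bar\delta+14\bar N+3g+C_1\gamma+o(1)\right].
\end{equation}
Under condition (\ref{cond}), this is below $-c(1+p)^6$ outside a set $\cC=\{p\le M\}$, for some $M\ge1$.

Summing this inequality over cycles shows that an atom starting at $X\notin\cC$ returns to $\cC$ with probability 1. Its mean number of cycles before the return is at most $CU(X)$. Because the mean waiting time in a state is $1/R$, Eq.~(\ref{Rbounds}) also gives
\begin{equation}
\E_X\int_0^{\mathrm{return}}(1+p)^3\,dt\le CU(X).
\label{return}
\end{equation}

We now turn to the distribution of atoms after a cycle. Given the channel, $\bm G$ has the continuous density $L\rho_j/Z_{jl}\le C(1+p)$. After convolution with the law of $\bm\kappa$, the one-cycle transition density obeys
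\begin{equation}
\Pi(X,X')\le C(1+p)\,e^{-c|\bm p'-\bm p|}.
\label{kernel}
\end{equation}
For $X'$ on the lowest branch, $\Pi$ is continuous in $\bm p'$. There it is also bounded below by a positive constant when $X,X'\in\cC$. The reasons are that each $\rho_j$ is bounded below on some ball, that $\bm\kappa$ has full support, and that the lowest eigenvector overlaps every sublevel.

Let $Y_0,Y_1,\dots$ be the successive states visited in $\cC$, entered at times $t_0<t_1<\dots$. We write $t_{i+1}-t_i=\sigma_i+\theta_i$, where $\sigma_i$ is the time spent in $Y_i$ and $\theta_i\ge0$ is the time spent outside $\cC$ afterwards. Given $Y_i$, the time $\sigma_i$ is exponential with rate $R(Y_i)$ and is independent of the later states. By Eqs.~(\ref{return}) and (\ref{kernel}), the means of $\theta_i$ and of the number of intervening cycles are bounded uniformly in $Y_i$.

The transition density of the chain $Y_i$ is the expected sum of $\Pi(\,\cdot\,,X')$ over these cycles. It is thus bounded above, and on the lowest branch it is continuous and bounded below. By Doeblin's theorem \cite{Meyn}, a Markov kernel that dominates a fixed nonzero measure converges to a unique invariant law $\mu$, in total variation and uniformly in the starting point. One further step with a bounded density turns this into uniform convergence of densities. The $n$-step density therefore differs from that of $\mu$ by at most $\eta_n$, where $\eta_n\to0$. On the lowest branch the density of $\mu$ is continuous, with a value $\mu_0>0$ at $\bm p=0$.

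To obtain the long-time limit, we define for $\lambda>0$
\begin{equation}
F(\psi)=\sum_i\E\left[e^{-\lambda t_i}\psi(Y_i)\right],\qquad \varphi=\frac{\lambda}{\lambda+R},
\end{equation}
and $J=F(1)$, which is finite because $R$ is bounded. Equations~(\ref{Blow}) and (\ref{quartic}) and dominated convergence give $\int_\cC\varphi=O(\lambda^{3/4})$ and
\begin{equation}
\mu(\varphi)\sim\mu_0\,\Gamma(\tfrac14)\,I\left(\frac{7g^4\lambda}{W}\right)^{3/4}\qquad(\lambda\to0).
\label{muphi}
\end{equation}
Here we used $\int e^{-vQ}d^3y=Iv^{-3/4}$, which implies $\int d^3y/(1+Q)=\Gamma(\frac14)I$. The telescoping sum of $e^{-\lambda t_i}-e^{-\lambda t_{i+1}}$ yields
\begin{equation}
F(\varphi)\le1,\qquad F(\varphi)+O(\lambda J)=\E e^{-\lambda t_0}\to1 .
\label{tele}
\end{equation}

We claim that, for any $\lambda$-dependent function with $0\le\psi\le C\varphi$,
\begin{equation}
F(\psi)=J\left[\mu(\psi)+o(\lambda^{3/4})\right]+o(1).
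\label{mix}
\end{equation}
To see this, fix $n$. The terms of $F(\psi)$ with $i<n$ tend to zero, since $R(Y_i)>0$ almost surely. In the remaining terms we replace $t_i$ by $t_{i-n}$, after which their sum is $J[\mu(\psi)+O(\eta_n\lambda^{3/4})]$. The replacement changes term $i$ by at most
\begin{equation}
\sum_{b=i-n}^{i-1}\E\left[e^{-\lambda t_b}\left(1-e^{-\lambda\sigma_b}+\lambda\theta_b\right)\psi(Y_i)\right].
\end{equation}
Given $Y_b$, the state $Y_i$ has a bounded density and is independent of $\sigma_b$. The total change is therefore at most $Cn[\lambda^{3/4}F(\varphi)+\lambda J]$. Letting $\lambda\to0$ and then $n\to\infty$ proves Eq.~(\ref{mix}). The choice $\psi=\varphi$, together with Eq.~(\ref{tele}), gives $J\mu(\varphi)\to1$.

Now let $A(\bm y)\ge0$ be continuous with compact support. We take $\lambda=z/t$, and $\psi=A(\bm p/p_t)$ on the lowest branch and zero elsewhere. Then, for each $z>0$,
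\begin{equation}
F(\psi)\to\frac{z^{-3/4}}{\Gamma(\frac14)I}\int A\,d^3y .
\end{equation}
Convergence of the Laplace transforms of positive measures for all $z>0$ implies convergence of the measures on bounded intervals whose end points carry no limiting mass \cite{Feller}. The mean measure of the entrances $(t_i/t,\,\bm p_i/p_t)$ into the lowest branch of $\cC$ thus converges locally to
\begin{equation}
\frac{\tau^{-1/4}\,d\tau\,d^3y}{\Gamma(\frac34)\Gamma(\frac14)I}=\frac{\tau^{-1/4}\,d\tau\,d^3y}{\sqrt2\,\pi I}.
\end{equation}
An atom that enters at time $\tau t$ is still in the same state at time $t$ with probability $e^{-(1-\tau)tR}$. By Eq.~(\ref{quartic}), $tR\to Q(\bm y)$ locally uniformly. Integration over $0\le\tau\le1$ gives Eq.~(\ref{Phi}). Its total weight is
\begin{equation}
\int\Phi\,d^3y=\frac1{\sqrt2\,\pi}\int_0^1\tau^{-1/4}(1-\tau)^{-3/4}d\tau=1 ,
\end{equation}
so no finite fraction of the atoms remains outside the peak or on the upper branches.

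It remains to control $\langle p^2\rangle$. By Eqs.~(\ref{Rbounds}) and (\ref{kernel}), atoms leave $\cC$ for a state $X'$ with a rate density of at most $Ce^{-cp'}$ at all times. By Eq.~(\ref{return}), atoms on such excursions contribute at most $C\int e^{-cp'}U(X')\,dX'<\infty$ to $\langle p^3\rangle$. Atoms that have not yet entered $\cC$ contribute at most a constant times the initial mean of $U$, because $U$ is a supermartingale until entry. Thus $\langle p^3\rangle$ is bounded in time. Since $p\to0$ in probability, $\langle p^2\rangle\to0$. This completes the proof of the theorem.

The fourth-order darkness does not rely on the rate model. Consider the full quantum evolution under $H_0+V$, with $\ket{e}$ decaying at the rate $\gamma$. Let the three $\Lambda$ envelopes be arbitrary functions of space and time, bounded by $\Omega_0/2$. Take a normalized wave packet $\Psi$ on the lowest branch with $B\le B_0$ on its momentum support. Its free evolution $\Psi(t)=e^{-iH_0t}\Psi$ satisfies $\|V\Psi(t)\|\le v=\frac12\Omega_0\sqrt{3B_0}$.

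Let $\Xi(t)$ be the same packet evolved under $H_0+V-\frac i2\gamma\ket{e}\bra{e}$, and let $\Xi_e$ be its component in $\ket{e}$. The probability of having scattered a photon is $P=1-\|\Xi\|^2=\gamma\int_0^t\|\Xi_e\|^2dt'$. The overlap $\braket{\Psi(t)|\Xi(t)}$ changes at a rate of at most $v\|\Xi_e\|$. The Cauchy-Schwarz inequality then gives
\begin{equation}
P\le2\left(1-|\braket{\Psi|\Xi}|\right)\le2v\sqrt{tP/\gamma},
\end{equation}
and hence
\begin{equation}
P(t)\le3\Omega_0^2B_0\,t/\gamma .
\end{equation}
For a packet confined to small momenta below $p$, we have $B_0=O(p^4)$. The bound holds for any coupling strength and any linewidth.

We finally ask whether another time-independent rate could cool faster. We use the standard renewal model \cite{Bardou}, in which $\bm p$ is uniform in a fixed ball around the origin, both initially and after each scattering event. Let $R(\bm p)$ be smooth and vanish only at $\bm p=0$. We show that, for $t\ge1$, the fraction of atoms with $p<\xi t^{-1/4}$ is at most $C\xi$. No fixed fraction can therefore be cooled faster than $T\propto t^{-1/2}$.

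The distribution at time $t$ is a positive superposition of the functions $e^{-Rt'}$ with $t'\le t$, and it is bounded by $C(1+1/R)$. If the Hessian of $R$ at the origin is nondegenerate, the fraction with $p<p_1$ is thus at most $Cp_1$ at all times. This is the case of conventional VSCPT.

If the Hessian has a kernel of dimension $n\ge1$, the Morse lemma with parameters provides smooth local coordinates $(\bm a,\bm b)$, with $\bm b\in\mathbb R^n$, in which $R=a^2+R_1(\bm b)$. The function $R_1$ is nonnegative and has zero Hessian, so $R_1=O(b^4)$. Then $t'R_1\le C$ for $b\le ct^{-1/4}$ and $t'\le t$. The integral over $\bm a$ factors out. For small $\xi$, the region $b\le C\xi t^{-1/4}$ therefore carries at most a fraction $C\xi^n$ of each integral $\int e^{-Rt'}d^3p$. This region contains the ball $p<\xi t^{-1/4}$, which proves the assertion.

\begin{table}
\caption{\label{table1}Continuous cooling schemes in three dimensions. The last three rows are theoretical limits without off-resonant scattering. The fraction refers to the narrowing dark-state peak as $t\to\infty$.}
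\begin{ruledtabular}
\begin{tabular}{lcc}
Scheme & $T$ & Fraction\\ \hline
dRSC of $^{39}$K, measured \cite{Groebner} & 1.3--1.8~$\mu$K & --\\
dRSC of $^{40}$K, measured \cite{Zohar} & $\approx1$~$\mu$K & --\\
Ideal dRSC, same lattice & $\ge0.10$~$\mu$K & --\\
VSCPT \cite{Bardou} & $\propto t^{-1}$ & 0\\
This work & $\propto t^{-1/2}$ & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table1} compares the schemes. Our result is asymptotic, and we have not bounded the time at which Eq.~(\ref{Phi}) becomes accurate. The model omits coherences between dressed states, gravity, magnetic-field noise, collisions, reabsorption, and off-resonant scattering of the Raman and pumping light. The optical setup is also much more elaborate than that of dRSC.

Off-resonant pumping can be estimated directly. In the Paschen-Back limit, the D$_1$ lines of $\ket{2,\pm1}$ and $\ket{2,2}$ lie 129 and 259~MHz from that of $\ket{e}$, and the natural linewidth is 6~MHz. Each of these sublevels holds $1/7$ of the dark-state population, which gives a residual scattering rate of about $1.7\times10^{-4}\gamma$. For $g=E_\mathrm{R}$ and $W=\gamma/10$, evaluating Eq.~(\ref{pt}) at the inverse of this rate gives $T_*\approx90$~nK. This is only an estimate of the scale at which the narrowing would stop, and it is not a prediction for the whole cloud. The residual rate falls with the square of the natural linewidth, which favors pumping on the narrower $4S\to5P$ line \cite{Unnikrishnan}.

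\section{Conclusion}
\label{Conclusion}

We have constructed a unique, exact fourth-order dark resonance in the ground state of $^{39}$K. In the rate model, the continuous fields that create it cool every atom in three dimensions, with a temperature scale proportional to $t^{-1/2}$. This removes, in principle, both the Brillouin-zone limit of dRSC and the vanishing yield of three-dimensional VSCPT.

The level assignment depends only on the nuclear spin $3/2$, so it also applies to $^{41}$K, $^7$Li, Na, and $^{87}$Rb. The selectivity of the pumping is set mainly by the ground-state hyperfine constant and does not require a resolved excited state. How much of the theoretical gain can be kept in an apparatus remains to be determined.

\end{document}
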